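\documentclass[a4paper,11pt,leqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newcommand{\inv}{^{-1}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the characterization of BLD-mappings]
{A short proof of the characterization of BLD-mappings between metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short and self-contained proof of Luisto's theorem that, between
  complete locally compact path-metric spaces, the $L$-BLD, discrete $L$-LQ,
  open $L$-radial and $L$-coradial mappings coincide. The path lifts that we
  need are built by stepping to a nearest point of the next fibre.
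\end{abstract}

\maketitle

\section{Introduction}
\label{sec:Intro}

Mappings of bounded length distortion go back to the work of Martio and
V\"ais\"al\"a \cite{MartioVaisala} on elliptic equations in Euclidean domains.
Several of the descriptions found there make sense in metric spaces, and Luisto
\cite{Luisto} proved that they remain equivalent in great generality, with no
loss in the constant. The purpose of this note is to simplify his proof. We
begin with the four conditions involved; the basic terminology is recalled in
Section \ref{sec:Preli}. Let $f \colon X \to Y$ be a continuous mapping between
metric spaces and let $L \geq 1$.

\begin{definition*}
  The mapping $f$ is \emph{$L$-BLD} if it is a branched cover and every path
  $\gamma \colon [0,1] \to X$, rectifiable or not, satisfies
  \begin{align*}\tag{BLD}
    L\inv \ell(\gamma) \leq \ell(f \circ \gamma) \leq L \ell(\gamma).
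  \end{align*}
\end{definition*}

Following \cite{BJLPS}, we call $f$ an \emph{$L$-Lipschitz quotient}, or
\emph{$L$-LQ}, if
\begin{align*}\tag{LQ}
  B(f(x),L\inv r) \subset f(B(x,r)) \subset B(f(x),Lr)
\end{align*}
whenever $x \in X$ and $r>0$. Here $B(x,r)$ denotes an open ball.

The other two conditions are local. Write $U(x,f,r)$ for the $x$-component of
$f\inv(B(f(x),r))$. We call $f$ \emph{$L$-radial} if each $x \in X$ admits
$r_0>0$ such that, for $0<r<r_0$,
\begin{align*}\tag{R}
  L\inv r \leq d(f(x),f(y)) \leq Lr
  \quad \text{for all } y \in \partial B(x,r).
\end{align*}
We call $f$ \emph{$L$-coradial} if it is a branched cover and each $x \in X$
admits $r_0>0$ such that, for $0<r<r_0$,
\begin{align*}\tag{R*}
  L\inv r \leq d(x,y) \leq Lr
  \quad \text{for all } y \in \partial U(x,f,r).
\end{align*}
In \cite{Luisto} the same conditions are written as bounds for the supremum and
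the infimum of the middle term.

We prove the following result, which is \cite[Theorem 1.1]{Luisto}.

\begin{theorem}[Luisto]\label{thm:Main}
  Suppose that $X$ and $Y$ are complete locally compact path-metric spaces and
  that $L \geq 1$. For a continuous mapping $f \colon X \to Y$, each of the
  following properties implies the other three:
  \begin{enumerate}[(i)]
  \item $f$ is $L$-BLD;
  \item $f$ is discrete and $L$-LQ;
  \item $f$ is open and $L$-radial;
  \item $f$ is $L$-coradial.
  \end{enumerate}
\end{theorem}

The Euclidean case comes from \cite{MartioVaisala}. Parts of the theorem were
obtained, under further assumptions on the spaces, by Heinonen and Rickman
\cite{HeinonenRickman}, Luisto \cite{LuistoNote}, and Guo and Williams
\cite{GuoWilliams}. As pointed out in \cite{Luisto}, the implication
$(iii) \Rightarrow (ii)$ is implicit in the work of Lytchak \cite{Lytchak}.

The real difficulty is path-lifting, since (BLD) gives an upper bound for a
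distance in $X$ only after a path with short image has been found. In
\cite{Luisto} lifts are constructed inside normal domains. A Baire category
argument gives lifts over a dense family of intervals, a second application of
it glues them across the remaining closed set, and the resulting lifts are
extended to maximal and then to total ones. One may instead invoke the theorem
of Floyd \cite{Floyd} on light open mappings. Its proof, of which Luisto and
Pankka \cite{LuistoPankka} give a modern account, rests on surjectivity and
diameter estimates for components of preimages of continua and on Hausdorff
limits of chains of such components.

We replace these constructions by Lemma \ref{lemma:Selection}. Over finitely
many parameter values, we lift by always moving to a nearest point of the next
fibre. Fibres close to a given finite fibre fall into well separated clusters,
and a nearest-point step cannot pass from one cluster to another. Compactness of
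a product of finite sets then gives a continuous lift at once. No bound on the
multiplicity is needed.

The remainder of the proof also becomes shorter. We compare each condition with
$(iii)$, so only short geodesics have to be lifted and maximal lifts never
appear. The global condition (LQ) follows by minimizing one function, and a
formula for $\partial U(x,f,r)$ shows that (R) and (R*) express the same
inequality. The only results we quote are the theorems of Hopf--Rinow and
Tychonoff.

Several ingredients are borrowed. Successive nearest points are a standard device
for selecting from set-valued maps which are Lipschitz or of bounded variation;
see Hermes \cite{Hermes} and Belov and Chistyakov \cite{BelovChistyakov}. We have
no such bound in advance, and the finiteness of the fibres takes its place. The
statement of Lemma \ref{lemma:Selection} is not new: it follows from Floyd's
theorem, and selections of finite-valued maps have a literature of their own, see
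e.g.\ \cite{BanachMazur,Vesely}. Deducing $(iii)$ from $(i)$ by lifting a short
path is the usual approach, cf.\ \cite{GuoWilliams}, and our proof of
$(ii) \Rightarrow (iii)$ is Luisto's. Lemma \ref{lemma:Length} is a symmetric
form of \cite[Lemma 3.1]{Luisto}, whose proof is credited there to
V\"ais\"al\"a; we use bisection in place of his supremum argument. The
minimization is the argument by which Ekeland's principle \cite{Ekeland} is
applied in the theory of metric regularity \cite{Ioffe}.

\section{Preliminary notions}
\label{sec:Preli}

A \emph{branched cover} is a continuous mapping which is \emph{open}, i.e.\ takes
open sets to open sets, and \emph{discrete}, i.e.\ has discrete fibres. Its
fibres are also closed, so they meet each compact set in a finite set.

The \emph{length} $\ell(\gamma) \in [0,\infty]$ of a path $\gamma$ is the
supremum of the sums $\sum_i d(\gamma(t_{i-1}),\gamma(t_i))$ over all partitions
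of its parameter interval. It is additive under subdivision of that interval. In
a \emph{path-metric space} the distance between two points is the infimum of the
lengths of the paths joining them.

From now on $X$ and $Y$ are complete locally compact path-metric spaces. The
Hopf--Rinow theorem \cite[Proposition I.3.7]{BridsonHaefliger} states that in
such a space closed balls are compact, and any two points $a,b$ are joined by a
\emph{geodesic}, that is, by a path $\beta$ on $[0,1]$ with
$d(\beta(s),\beta(t)) = |s-t|\,d(a,b)$ for all $s,t$. In particular
$\partial B(x,r) = \{ y \mid d(x,y)=r \}$. Hence $f \colon X \to Y$ is $L$-radial
exactly when every $x \in X$ has a neighbourhood whose points $y$ all satisfy
\begin{align*}\tag{R$^\#$}
  L\inv d(x,y) \leq d(f(x),f(y)) \leq L\, d(x,y).
\end{align*}
The first of these inequalities shows that radial mappings are discrete.

For non-empty finite sets $A$ and $A'$ in a metric space, the \emph{Hausdorff
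distance} $d_H(A,A')$ is the largest distance from a point of one of the sets to
the other set. It satisfies the triangle inequality.

\subsection{Path-lifting by nearest points}

We first construct a path through a moving finite set, and then apply this to the
fibres over a geodesic.

\begin{lemma}\label{lemma:Selection}
  Let $F(t)$, $t \in [0,1]$, be non-empty finite subsets of a metric space which
  depend continuously on $t$ with respect to $d_H$, and let $y \in F(0)$. Then
  there is a path $\alpha$ with $\alpha(0)=y$ and $\alpha(t) \in F(t)$ for all
  $t \in [0,1]$.
\end{lemma}
\begin{proof}
  For each $t$ choose $\eps_t>0$ such that distinct points of $F(t)$ are at least
  $4\eps_t$ apart, and an interval $J_t \ni t$, open in $[0,1]$, such that
  $d_H(F(s),F(t))<\eps_t$ for $s \in J_t$. If $s \in J_t$ and $z \in F(s)$, then
  exactly one point of $F(t)$ is at distance less than $\eps_t$ from $z$. We call
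  it $\pi_t(z)$. It suffices to find $\alpha \in \prod_{t \in [0,1]} F(t)$ such
  that
  \begin{align}\label{eq:Selection}
    \alpha(0)=y
    \quad\text{and}\quad
    \pi_t(\alpha(s)) = \alpha(t)
    \quad \text{for all } t \in [0,1],\ s \in J_t.
  \end{align}
  Indeed, then $d(\alpha(s),\alpha(t)) \leq d_H(F(s),F(t))$ for $s \in J_t$, so
  $\alpha$ is continuous.

  The product of the finite discrete spaces $F(t)$ is compact by Tychonoff's
  theorem. Each equation in \eqref{eq:Selection} involves at most two coordinates
  and so defines a closed subset. Thus we only need to solve those equations in
  which $s$ and $t$ belong to a given finite set
  $T = \{ 0=t_0 < t_1 < \dots < t_n \}$.

  Set $\alpha(t_0)=y$ and, for $i=1,\dots,n$, let $\alpha(t_i)$ be a point of
  $F(t_i)$ nearest to $\alpha(t_{i-1})$. Choose the other coordinates
  arbitrarily. Fix $t \in T$. If $t_{i-1}$ and $t_i$ both lie in $J_t$, then
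  \begin{align*}
    d(\alpha(t_{i-1}),\alpha(t_i)) \leq d_H(F(t_{i-1}),F(t_i)) < 2\eps_t.
  \end{align*}
  The points $\pi_t(\alpha(t_{i-1}))$ and $\pi_t(\alpha(t_i))$ of $F(t)$ are then
  less than $4\eps_t$ apart, and hence equal. Since $J_t$ is an interval, it
  follows that $\pi_t(\alpha(s))$ is the same for all $s \in T \cap J_t$. Taking
  $s=t$ shows that the common value is $\alpha(t)$, as required.
\end{proof}

\begin{proposition}\label{prop:Local}
  Let $f \colon X \to Y$ be a branched cover. Every $x \in X$ has an open
  neighbourhood $V$ with the following properties.
  \begin{enumerate}[(a)]
  \item The sets $V_r = \{ y \in V \mid d(f(x),f(y))<r \}$, $r>0$, form a
    neighbourhood basis at $x$. In particular, $x$ is the only preimage of $f(x)$
    in $V$.
  \item For each $y \in V$ there is a path $\alpha \colon [0,1] \to V$ from $y$
    to $x$ such that $f \circ \alpha$ is a geodesic.
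  \item $\partial U(x,f,r) = \{ y \in V \mid d(f(x),f(y))=r \}$ for all small
    $r>0$.
  \end{enumerate}
\end{proposition}
\begin{proof}
  Choose a closed ball $K = \overline{B}(x,\rho)$, $\rho>0$, in which $x$ is the
  only preimage of $f(x)$. For every $\eps>0$ the compact set
  $f(K \setminus B(x,\eps))$ omits $f(x)$, so
  $K \cap f\inv(B(f(x),r)) \subset B(x,\eps)$ for all small $r$. In particular we
  may fix $\delta>0$ with
  \begin{align*}
    V := K \cap f\inv(B(f(x),\delta)) \subset B(x,\rho).
  \end{align*}
  Then $V$ is open and (a) holds.

  For (b), let $\beta$ be a geodesic from $f(y)$ to $f(x)$. The sets
  $F(t) = K \cap f\inv(\{\beta(t)\})$ are finite and contained in $V$. Fix $t$
  and $\eps>0$, and put $W = \bigcup_{p \in F(t)} B(p,\eps)$. The point
  $\beta(t)$ lies in each of the finitely many open sets $f(V \cap B(p,\eps))$,
  $p \in F(t)$, and outside the compact set $f(K \setminus W)$. The same is
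  therefore true of $\beta(s)$ for $s$ near $t$. For such $s$, the set $F(s)$
  meets each of the balls $B(p,\eps)$ and is contained in their union. In
  particular $F(s)$ is empty if and only if $F(t)$ is. Since $y \in F(0)$ and
  $[0,1]$ is connected, no $F(t)$ is empty, and we have shown that
  $d_H(F(s),F(t))<\eps$ for $s$ near $t$. Lemma \ref{lemma:Selection} now gives a
  path $\alpha$ in $V$ with $\alpha(0)=y$ and $f \circ \alpha = \beta$. It ends
  at $x$ because $F(1) = \{x\}$.

  For (c), let $0<r<\delta$. The set $V_r = K \cap f\inv(B(f(x),r))$ is open, and
  it is relatively closed in $f\inv(B(f(x),r))$. It is also connected, because a
  path from (b) which starts in $V_r$ stays in $V_r$. Hence $U(x,f,r)=V_r$. A
  boundary point $y$ of this open set lies in $K \setminus V_r$ and has
  $d(f(x),f(y)) \leq r$, so $d(f(x),f(y))=r$ and $y \in V$. Conversely, if
  $y \in V$ and $d(f(x),f(y))=r$, then $y \notin V_r$, whereas the path from (b)
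  has $\alpha(t) \in V_r$ for all $t>0$. Thus $y \in \partial V_r$.
\end{proof}

\section{Proof of Theorem \ref{thm:Main}}
\label{sec:Main}

Both inequalities in (BLD) will come from the following comparison of two paths.

\begin{lemma}\label{lemma:Length}
  Let $\alpha$ and $\beta$ be paths on $[0,1]$, each with values in a metric
  space. Suppose that for every $t \in [0,1]$ we have
  $d(\alpha(s),\alpha(t)) \leq L\, d(\beta(s),\beta(t))$ for all $s$ sufficiently
  near $t$. Then $\ell(\alpha) \leq L \ell(\beta)$.
\end{lemma}
\begin{proof}
  By summing over partitions, it is enough to show that
  $d(\alpha(a),\alpha(b)) \leq L \ell(\beta|_{[a,b]})$ for every
  $[a,b] \subset [0,1]$. If this fails for an interval, then it fails for one of
  its halves. It therefore fails for a nested sequence of intervals $[a_n,b_n]$
  shrinking to a point $t$. But for large $n$,
  \begin{align*}
    d(\alpha(a_n),\alpha(b_n))
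    \leq L\, d(\beta(a_n),\beta(t)) + L\, d(\beta(t),\beta(b_n))
    \leq L \ell(\beta|_{[a_n,b_n]}),
  \end{align*}
  a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Main}]
  We show that each of $(i)$, $(ii)$ and $(iv)$ is equivalent to $(iii)$. Since
  radial mappings are discrete, a mapping satisfying $(iii)$ is a branched cover.

  \smallskip
  $(i) \Rightarrow (iii)$. The mapping $f$ is open by definition, and (BLD)
  applied to geodesics of $X$ shows that it is $L$-Lipschitz. Given $x \in X$,
  take $V$ from Proposition \ref{prop:Local}. For $y \in V$ the path $\alpha$ in
  (b) yields
  \begin{align*}
    d(x,y) \leq \ell(\alpha) \leq L \ell(f \circ \alpha) = L\, d(f(x),f(y)).
  \end{align*}
  Thus (R$^\#$) holds in $V$.

  \smallskip
  $(iii) \Rightarrow (i)$. Let $\gamma$ be any path in $X$. By (R$^\#$) at the
  points $\gamma(t)$, Lemma \ref{lemma:Length} applies both to the pair
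  $(\gamma, f \circ \gamma)$ and to the pair $(f \circ \gamma, \gamma)$. This
  gives (BLD).

  \smallskip
  $(ii) \Rightarrow (iii)$. The two inclusions in (LQ) show, respectively, that
  $f$ is open and $L$-Lipschitz. Given $x \in X$, choose $\rho>0$ so that $x$ is
  the only preimage of $f(x)$ in $B(x,2\rho)$. If $0 < r = d(x,y) < \rho$, then
  $B(y,r) \subset B(x,2\rho) \setminus \{x\}$, and so
  \begin{align*}
    f(x) \notin f(B(y,r)) \supset B(f(y),L\inv r).
  \end{align*}
  Hence $d(f(x),f(y)) \geq L\inv d(x,y)$, and (R$^\#$) holds in $B(x,\rho)$.

  \smallskip
  $(iii) \Rightarrow (ii)$. We already know that $f$ is $L$-BLD, hence discrete
  and $L$-Lipschitz. Only the first inclusion in (LQ) remains. Let
  $w \in B(f(x),L\inv r)$ and choose $\lambda>L$ with $\lambda\, d(f(x),w)<r$.
  The continuous function
  \begin{align*}
    \varphi(z) = d(x,z) + \lambda\, d(f(z),w), \qquad z \in X,
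  \end{align*}
  has compact sublevel sets, so it attains its minimum at some point $z$.

  Suppose that $f(z) \neq w$. Let $B$ be a ball about $z$ in which (R$^\#$) holds
  with centre $z$. As $f(B)$ is open, there is $z' \in B$ such that $f(z')$
  differs from $f(z)$ and lies on a geodesic from $f(z)$ to $w$. Then
  \begin{align*}
    \varphi(z') - \varphi(z)
    &\leq d(z,z') - \lambda\, d(f(z),f(z')) \\
    &\leq (L-\lambda)\, d(f(z),f(z')) < 0,
  \end{align*}
  which contradicts minimality. So $f(z)=w$, and
  $d(x,z) = \varphi(z) \leq \varphi(x) < r$. Thus $w \in f(B(x,r))$.

  \smallskip
  $(iii) \Leftrightarrow (iv)$. Under either assumption $f$ is a branched cover,
  so Proposition \ref{prop:Local} applies at each $x \in X$. Let $r_0>0$ be
  small. By (c), condition (R*) holds for all $0<r<r_0$ if and only if
  \begin{align*}
    L\inv d(f(x),f(y)) \leq d(x,y) \leq L\, d(f(x),f(y))
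    \quad \text{for all } y \in V_{r_0} \setminus \{x\}.
  \end{align*}
  This is (R$^\#$) in $V_{r_0}$. By (a), it holds for some small $r_0$ if and
  only if (R$^\#$) holds in some neighbourhood of $x$.
\end{proof}

\end{document}
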